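# Extrema of Koopman Eigenfunctions and Partition Boundaries of Chaotic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical eigenfunctions of the Koopman operator have been seen to peak near the boundaries of symbolic partitions. Here we prove this for the delay basis, together with a converse and a limit of validity. For a large class of interval maps, every eigenfunction built from $m$ delays has an extremum exponentially close in $m$ to each boundary point. For almost every chaotic logistic map, a point is a boundary point if and only if its height difference from the neighboring extremum decays exponentially. In any dimension, extrema converge to the quadratic homoclinic tangencies of a saddle with one unstable direction, at a rate set by its multiplier. Observational noise of any strength leaves these rates intact. With two unstable directions, extrema along a curve can mark false boundaries and miss true ones, while a test based on slopes remains valid.

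## I. INTRODUCTION

A long record of a nonlinear system is often easier to obtain than its equations. The task is then to read the organization of the phase space from the data. Single chaotic orbits are of limited use for this purpose, so it is natural to follow functions on the phase space instead.

The Koopman operator [1] describes the evolution of such functions. Its spectral analysis [2] underlies dynamic mode decomposition [3], which is particularly simple when the basis consists of time delays of one observable [4]. Korda, Putinar and Mezić [5] showed that the computed eigenvalues are then zeros of orthogonal polynomials on the unit circle. For other bases, convergence to the resonances of expanding maps has been proved [6,7].

Symbolic dynamics gives a second description, once a good partition is known. For an interval map the partition is cut at the turning points. For the Hénon map it is believed to pass through homoclinic tangencies [8,9]. Zhang and Lan [10] connected the two descriptions. For several interval maps and the Hénon map, they found numerically that eigenfunctions with eigenvalue near 1 have extrema near the partition boundaries. They expected the method to carry over to high dimensions, and left the choice of eigenfunction open. Li, Guo and Lan [11] later objected that the extrema are too numerous for the boundaries to be picked out. They turned to left eigenfunctions with eigenvalue zero, an approach since extended to flows [12].

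These partition methods rest on numerical evidence, and we know of no convergence proof, error bound or converse. Convergence to a true eigenfunction cannot explain the observation, because a mixing map has only constant eigenfunctions in $L^2$. We show that the cause is different: the coefficients of any delay-basis eigenfunction form an invertible filter, which cannot cancel exponential stretching.

The paper is arranged as follows. The filter property is established in Sec. II. In Sec. III A it gives exponential convergence for all eigenfunctions of interval maps (Theorem 1) and an exact characterization of the boundary points (Theorem 2). In Sec. III B it gives a threshold for detection in any dimension (Theorem 3) and convergence to homoclinic tangencies (Theorem 4). Section IV summarizes the results and states what remains open.

## II. KOOPMAN OPERATOR AND PARTITION BOUNDARIES

### A. Boundary points and extrema

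Let $T$ be a map with an ergodic invariant probability measure $\mu$, and let $Uf=f\circ T$. By an interval map we mean a continuous map of a compact interval $I$ that is strictly monotone between finitely many turning points. An interior point $z$ is a *boundary point of level $l$* if $T^lz$ is the first turning point on its orbit. Level 0 defines the symbolic partition, and higher levels refine it.

As the basis grows, the extrema become dense, so closeness alone says little. We therefore measure height as well. For a continuous function $f$ on an interval, put

$$
d(z)=\inf_e|e-z|,\qquad \Delta(z)=\inf_e\ \operatorname{osc}_{[z,e]}f ,
$$

where $e$ runs over the interior local extrema of $f$, and osc is the maximum minus the minimum. A small $\Delta(z)$ means that $z$ sits almost at the top of a peak or the bottom of a trough.

### B. Representation in the delay basis

The data are $y_k=g(T^kx_0)+\xi_k$. Here $g$ is a bounded real observable, and the $\xi_k$ are i.i.d. errors, independent of $x_0$, with mean zero and variance $s^2\ge0$. As in [10], form $K_{ik}=y_{i+k}$ and $L_{ik}=y_{i+k+1}$ for $0\le i<n$, $0\le k<m$, and solve $K\tilde U=L$ by least squares. We work in the limit $n\to\infty$, in which the lagged averages become

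$$
\int g\,U^kg\,d\mu+s^2\delta_{k0}=\int\zeta^k\,d\sigma(\zeta)
$$

for a symmetric positive measure $\sigma$ on the unit circle.

The matrix $\tilde U$ is a companion matrix. The normal equations say that its characteristic polynomial $\Phi_m$ is the monic orthogonal polynomial of $\sigma$ [5]. The eigenvector for a root $\lambda$ lists the coefficients of $\Phi_m(\zeta)/(\zeta-\lambda)$. Let $a_k$ be their real parts. The *eigenfunction of order $m$* is

$$
\phi=\sum_{k=0}^{m-1}a_k\,g\circ T^k=\sum_{j=0}^{m-1}b_j\,g\circ T^{m-1-j},\qquad b_j=a_{m-1-j},\quad b_0=1. \tag{1}
$$

When one eigenvalue $\lambda_m$ is chosen for each $m$, we write $\phi_m$, $d_m$ and $\Delta_m$. The eigenvalue closest to 1 is called *principal*.

Throughout, we assume that the series is not perfectly predictable by linear means:

**(S)** The infimum of $\int|Q|^2d\sigma$ over monic polynomials $Q$ is positive.

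Reversing the coefficients of $Q$ preserves its norm, so this infimum is at least $s^2+\operatorname{dist}(g,UL^2(\mu))^2$. Thus (S) holds if $s>0$. It also holds if $g(x)$ is not almost everywhere a function of $Tx$, as happens for $g=x$ when the map folds the attractor onto itself.

We use the following classical facts [13, Chs. 1–2].

- (S) is equivalent to integrability of the logarithm of the density of $\sigma$. It therefore holds for a nonconstant $g$ with exponentially decaying autocorrelation, since the density is then analytic and nonzero.
- Under (S), the zeros of $\Phi_m$ lie in the open unit disk, and $\Phi_m(0)\to0$.
- Under (S), $\Phi_m^*(w)=w^m\Phi_m(1/w)$ converges locally uniformly in the disk to a function without zeros.

### C. Eigenfunctions as invertible filters

Put $B(w)=\sum_jb_jw^j$. Below, $C$ denotes positive constants independent of $m$.

**Lemma 1.** *For each $r<1$ there is $C_r$, independent of $m$ and $\lambda$, such that*

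$$
C_r^{-1}\le|B(w)|\le C_r\quad(|w|\le r),\qquad |b_j|\le C_rr^{-j},\qquad |a_k|\le C_rr^{-k}.
$$

*In particular $\sum_k|a_k|\le e^{o(m)}$. If $\lambda_m$ converges, then $B$ converges locally uniformly to a function without zeros.*

*Proof.* Averaging the eigenvectors for $\lambda$ and $\bar\lambda$ gives

$$
P(\zeta)=\sum_ka_k\zeta^k=\frac{\Phi_m(\zeta)(\zeta-\operatorname{Re}\lambda)}{(\zeta-\lambda)(\zeta-\bar\lambda)},\qquad
B(w)=\frac{\Phi_m^*(w)(1-w\operatorname{Re}\lambda)}{(1-\lambda w)(1-\bar\lambda w)}.
$$

Since $|\lambda|<1$, the statements about $B$ follow from the convergence of $\Phi_m^*$. The real monic polynomial $P$ has all its zeros in the disk, so $P/B$ is a Blaschke product and $|P|\le|B|$ there. Cauchy's estimates bound both sets of coefficients. ∎

The next lemma is an argument of Poincaré–Perron type.

**Lemma 2.** *Let $\lambda_m$ converge. For a real sequence $u_k$, put $A_m=\sum_{k<m}a_ku_k$, using the coefficients of $\phi_m$. For each $r<1$ there is $C$ such that, for all $n$,*

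$$
r^n|u_n|\le C+C\max_{m\le n+1}r^m|A_m|. \tag{2}
$$

*If $\limsup k^{-1}\ln|u_k|=\beta\in(0,\infty)$, then $\limsup m^{-1}\ln|A_m|=\beta$.*

*Proof.* Let $\sum b_j^\infty w^j$ be the limit of $B$, let $\sum c_iw^i$ be its reciprocal, and put $\Gamma=\sum|c_i|r^i$. Let $M_n=\max_{k\le n}r^k|u_k|$. Put $\eta_k=\sum_j|b_j-b_j^\infty|r^j$, with $b_j$ taken at order $k+1$, so that $\eta_k\to0$.

The convolution $(b^\infty*u)_k$ differs from $A_{k+1}$ by at most $r^{-k}\eta_kM_k$. Since $u=c*b^\infty*u$,

$$
M_n\le\Gamma\max_{k\le n}\left(r^k|A_{k+1}|+\eta_kM_k\right).
$$

We have $\Gamma\eta_k\le1/2$ for all but finitely many $k$, and (2) follows.

Lemma 1 shows that the growth rate of $A_m$ is at most $\beta$. If $|A_m|\le Ce^{\beta'm}$ with $0<\beta'<\beta$, then (2) with $r=e^{-\beta'}$ gives $|u_n|\le Ce^{\beta'n}$, a contradiction. ∎

For completeness, we check that the principal eigenvalue converges.

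**Lemma 3.** *If $\bar g=\int g\,d\mu\ne0$ and $g-\bar g$ has summable autocorrelation, the principal eigenvalue tends to 1.*

*Proof.* Let $\psi_k$ be the orthonormal polynomials. We have $\sigma(\{1\})=\bar g^2$, so the function $\bar g^{-2}\mathbf 1_{\{1\}}$ has Fourier coefficients $\psi_k(1)$. Its squared distance from $(m\bar g^2)^{-1}\sum_{k<m}\zeta^k$ is $O(1/m)$. Hence $\sum_{k\ge m}\psi_k(1)^2=O(1/m)$.

Szegő's recursion and $\Phi_k(0)\to0$ give $\psi_{k+1}(1)/\psi_k(1)\to1$. The first term of this tail is therefore negligible against the whole tail, and $m\psi_m(1)^2\to0$. The Christoffel–Darboux formula at 1 reads

$$
\sum_{k<m}\psi_k(1)^2=\psi_m(1)^2\sum_{\Phi_m(\lambda)=0}\frac{1-|\lambda|^2}{|1-\lambda|^2}.
$$

Thus $\min_\lambda|1-\lambda|^2\le m\psi_m(1)^2/\psi_0^2\to0$. ∎

## III. APPLICATION TO CHAOTIC MAPS

### A. One-dimensional maps

In this subsection $g(x)=x$.

#### 1. Exact eigenfunctions of the tent and the logistic map

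We start with the two basic examples of [10], the maps $1-|2x-1|$ and $4x(1-x)$, with their invariant densities.

**Proposition 1.** *For any $s$ and any $m\ge2$, the principal eigenfunction has exactly $2^{m-1}-1$ interior extrema, one for each boundary point of level at most $m-2$. For the tent map they coincide with these points. For the logistic map, the extremum belonging to $1/2$ lies at*

$$
\frac12-\frac{3+o(1)}{2m\,4^m}. \tag{3}
$$

*Proof.* About the point $1/2$, the function $x-1/2$ is odd, while $\mu$ and the $T^k$ with $k\ge1$ are even. So the series is uncorrelated with mean $1/2$. With $\nu=4(\operatorname{Var}x+s^2)$, orthogonality is checked directly for

$$
\Phi_m(\zeta)=\zeta^m-\frac1{m+\nu}\sum_{k<m}\zeta^k .
$$

This polynomial has one positive root $\lambda<1$. By the triangle inequality no root has larger modulus, so $\lambda$ is principal. Division gives $a_k=(m+\nu)^{-1}\sum_{i=1}^{k+1}\lambda^{-i}$, whence $0<a_0<\dots<a_{m-1}=1$. From $\sum_{i=1}^m(\lambda^{-i}-1)=\nu$ we get $1-\lambda=O(m^{-2})$, and so $a_k=(1+O(1/m))(k+1)/m$.

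For the tent map, $\phi'=\sum\pm a_k2^k$, and the last term exceeds all the others together. Hence $\phi$ turns exactly where $T^{m-1}$ does.

For the logistic map put $x=\sin^2(\vartheta/2)$, so that $d\phi/d\vartheta=\frac12\sum a_k2^k\sin2^k\vartheta$. At $\vartheta=(i+\frac12)\pi/2^{m-1}$ the last term again dominates, with sign $(-1)^i$. Each boundary point $\vartheta=i\pi/2^{m-1}$, $0<i<2^{m-1}$, therefore has an extremum within $\pi/2^m$. There are no others, because $\phi$ is a polynomial of degree $2^{m-1}$ in $x$. Finally,

$$
\phi'(\tfrac12)=a_0\sim\frac1m,\qquad \phi''(\tfrac12)=-8a_1+8\sum_{k\ge2}a_k4^{k-1}\sim\frac23\,4^m,
$$

and $\phi'''=O(8^m)$ near $1/2$. This gives (3). ∎

For the logistic map with $m=2$ and $s=0$, the formulas put the extremum at $1/2+(\sqrt{11}-1)/40\approx0.5579$. Table I of [10] reports $0.5585$ from 1000 data points.

#### 2. Maps with any number of peaks

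In general the last term of (1) need not dominate. We replace domination by two assumptions on the interval map.

**(E)** There are $C_0$ and $\theta<1$ such that every interval $J$ with $T^nJ\ne I$ satisfies $|J|\le C_0\theta^n$.

**(F)** There is a fixed point $p$, near which $T$ is $C^2$, with multiplier $\Lambda$ of modulus greater than 1.

Both hold for every topologically exact smooth map with non-flat critical points, repelling cycles only, and exponentially growing derivatives along the critical values (the Collet–Eckmann condition). For such a map, Rivera-Letelier [14, Corollary A] gives an exponentially mixing invariant density. He also gives $\delta>0$ and $\theta<1$ such that the components of $T^{-n}$ of any interval of length at most $\delta$ have length at most $\theta^n$. By exactness, intervals of length $\delta$ cover $I$ in bounded time, and (E) follows.

**Lemma 4.** *Under (E) and (F), there are $k_0$ and $\delta_0>0$ such that every eigenfunction of order $m\ge k_0$ satisfies $\operatorname{osc}_J\phi\ge\delta_0$ on every closed interval $J$ with $T^{m-k_0}J=I$.*

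*Proof.* Fix $r$ with $\max(\theta,1/|\Lambda|)<r<1$. For small $\epsilon$, take $p+v\in I$ with $|v|=\epsilon|\Lambda|^{1-k_0}$. Since $\sum_{i<k_0}|\Lambda^iv|=O(\epsilon)$,

$$
T^i(p+v)-p=\Lambda^iv\,(1+O(\epsilon))\qquad(0\le i<k_0),
$$

uniformly in $k_0$. Choose $J'\subset J$ that $T^{m-k_0}$ maps onto $[p,p+v]$, with end points $y\mapsto p$ and $y'\mapsto p+v$.

The interval $T^{m-1}J'$ has length $O(\epsilon)$, so (E) gives $|T^{m-1-j}J'|\le C_0\theta^j$. Split (1) at $j=k_0$ and apply Lemma 1:

$$
\phi(y')-\phi(y)=\pm\epsilon\left[B(1/\Lambda)+O(\epsilon)+O\big((r|\Lambda|)^{-k_0}\big)\right]+O\big((\theta/r)^{k_0}\big).
$$

Here $|B(1/\Lambda)|\ge C_r^{-1}$. Choose first $\epsilon$ small and then $k_0$ large. ∎

Let $z$ be a boundary point of level $l$. Call $[x,x']$ *balanced* if $x<z<x'$, the map $T^{l+1}$ is strictly monotone on each side of $z$, and $T^{l+1}x=T^{l+1}x'$. The balanced intervals form a continuous increasing family $J_t$, parametrized by $t=|T^{l+1}x-T^{l+1}z|$, with $J_0=\{z\}$. Let $n(z)$ be the first time at which the largest of them covers $I$. Since $T^l$ is monotone on them, $n(z)\ge l$.

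**Theorem 1.** *Assume (E) and (F), and let $\theta<\theta_1<1$. There are $C$ and $k_1$ such that, for every boundary point $z$, of any level $l$, and every eigenfunction of order $m\ge n(z)+k_1$,*

$$
d(z)\le C\theta^m,\qquad \Delta(z)\le C\theta_1^{\,m-l}.
$$

*Proof.* Take $k_1\ge k_0$, and let $t^*$ be the least $t$ with $T^{m-k_0}J_t=I$. By (E) and continuity, $|T^kJ_t|\le C_0\theta^{m-k_0-k}$ for $t\le t^*$ and $k\le l$.

The terms of (1) with $k>l$ take equal values at the two ends $x,x'$ of $J_t$. Lemma 1 with $r=\theta/\theta_1$ therefore gives

$$
|\phi(x)-\phi(x')|\le\sum_{k\le l}C_rr^{-(m-1-k)}\,C_0\theta^{m-k_0-k}\le C\theta_1^{\,m-l}. \tag{4}
$$

Choose $k_1$ so that the right side is below $\delta_0$. By Lemma 4, $\phi$ is then not monotone on $J_{t^*}$. It has an extremum there, so $d(z)\le|J_{t^*}|\le C\theta^m$.

Let $t_0<t^*$ be the largest $t$ for which $\phi$ is monotone on $J_t$. Its oscillation on $J_{t_0}$ is bounded by (4). Each $J_t$ with $t>t_0$ contains an extremum, and letting $t\downarrow t_0$ bounds $\Delta(z)$. ∎

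Thus no selection of eigenfunction is needed. The doubling of the number of extrema seen in [10] also has a general form.

**Corollary 1.** *Under (E) and (F), any eigenfunction of order $m$ has total variation $e^{hm+o(m)}$ and at least $e^{hm-o(m)}$ extrema, where $h$ is the topological entropy.*

*Proof.* The map $T^k$ has $e^{hk+o(k)}$ monotone pieces [15], so Lemma 1 gives the upper bound on the variation. Consecutive points of an $(n,\delta)$-separated set bound an interval $J$ with $|T^kJ|\ge\delta$ for some $k<n$. By (E), $T^{n+N}J=I$ with $N=N(\delta)$. Apply Lemma 4 with $n=m-k_0-N$, let $m\to\infty$, and then let $\delta\to0$. This gives the lower bound. The count follows because $\max|\phi|\le e^{o(m)}$. ∎

#### 3. Identification of boundary points across truncations

We now show that no other point behaves like a boundary point. This needs one more assumption.

**(C)** $T$ is $C^3$, and its critical points are interior and nondegenerate. For each critical point $c$, the limit $\chi_c=\lim k^{-1}\ln|(T^k)'(Tc)|$ exists and is positive.

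**Theorem 2.** *Assume (E), (F) and (C), and let $\lambda_m$ converge. For every $z\in I$,*

$$
\limsup_{m\to\infty}\frac1m\ln\Delta_m(z)\ \begin{cases}<0&\text{if $z$ is a boundary point,}\\ =0&\text{otherwise.}\end{cases}
$$

*The turning points are exactly the points $z$ for which this limit is negative at $z$ and zero at $Tz$.*

*Proof.* The first case is Theorem 1. The last sentence follows from the two cases, because (C) prevents the orbit of a critical value from meeting a critical point. Also $\Delta_m\le e^{o(m)}$ by Lemma 1, so only a lower bound is needed.

Let $z$ not be a boundary point. Its orbit $z_k$ then avoids the critical points. This includes the end points of $I$: since $T$ is onto, each lies on the orbit of a critical value or on a cycle of end points.

*Step 1: distortion.* For any $x$ whose orbit avoids the critical points, put

$$
D_k(x)=|(T^k)'(x)|,\qquad W_n(x)=\sum_{k<n}\frac{D_k(x)}{|T'(T^kx)|}.
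$$

Fix $\eta$ with $8\eta\max|T''|\le1$, and let $|y-x|\le\eta/W_n(x)$. Induction gives $|T^ky-T^kx|\le2D_k(x)|y-x|$ and

$$
\sum_{k<n}\left|\frac{T'(T^ky)}{T'(T^kx)}-1\right|\le\frac14 .
$$

Together with the chain rule, this yields, for $k\le n$,

$$
\tfrac12\le\frac{D_k(y)}{D_k(x)}\le2,\qquad W_n(y)\le4W_n(x),\qquad |(T^k)''(y)|\le CW_n(x)^2. \tag{5}
$$

The last bound uses $D_k(x)\le CW_n(x)$.

The map $T^n$ is monotone on the interval of such $y$, so $T^{n-1}$ does not map this interval onto $I$. By (E), $W_n(z)\ge C^{-1}\theta^{-n}$.

*Step 2: times at which $D_n$ is comparable to $W_n$.* We use a binding argument in the manner of Benedicks and Carleson [16]. By Step 1, infinitely many $k$ satisfy $W_{k+1}(z)\ge\theta^{-1/2}W_k(z)$. For such $k$, with $u=|T'(z_k)|$, we have $W_{k+1}(z)\le CD_k(z)/u$.

Let $c$ be the critical point nearest to $z_k$, and put $v=Tc$. Nondegeneracy gives $|z_{k+1}-v|\le C_1u^2$. Let $q\ge0$ be the largest integer with $C_1u^2W_q(v)\le\eta$, and put $n=k+1+q$. By (5),

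$$
D_n(z)\ge\tfrac12D_k(z)\,u\,D_q(v),\qquad
W_n(z)\le W_{k+1}(z)+4D_k(z)\,u\,W_q(v)\le\frac{CD_k(z)}u .
$$

By maximality of $q$,

$$
\frac{D_n(z)}{W_n(z)}\ge C^{-1}u^2D_q(v)\ge C^{-1}\frac{D_q(v)}{W_{q+1}(v)} .
$$

By (C), both $D_q(v)$ and $W_{q+1}(v)$ are $e^{\chi_cq+o(q)}$. So for every $\epsilon>0$, infinitely many $n$ satisfy $D_n(z)\ge e^{-\epsilon n}W_n(z)$.

*Step 3: transfer to the eigenfunction.* Take $\epsilon$ so small that $e^{-2\epsilon}\ge\theta^{1/2}$. Apply (2) to $u_k=(T^k)'(z)$ with $r=e^{-\epsilon}$. For each large $n$ from Step 2, some $m\le n+1$ satisfies

$$
|\phi_m'(z)|\ge C^{-1}e^{-2\epsilon n}W_n(z)\ge C^{-1}\theta^{-n/2}.
$$

Since $|\phi_m'|$ grows at most exponentially in $m$, we have $m\ge\kappa n$, with $\kappa>0$ independent of $\epsilon$.

By (5) and Lemma 1, $|\phi_m''|\le e^{\epsilon n}W_n(z)^2$ within distance $\eta/W_n(z)$ of $z$. Thus $\phi_m'$ keeps its sign and at least half its size within distance $C^{-1}e^{-3\epsilon n}/W_n(z)$. Hence

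$$
\Delta_m(z)\ge C^{-1}e^{-5\epsilon n}\ge C^{-1}e^{-5\epsilon m/\kappa}.
$$

Let $\epsilon\to0$. ∎

In one dimension this answers the objection of [11]: the behavior across truncations determines the partition exactly.

**Corollary 2.** *For Lebesgue-almost every $\gamma\le4$ at which $\gamma x(1-x)$ is chaotic, that is, has no attracting cycle, the attractor consists of finitely many bands. Let $T$ be the return map to the band containing $1/2$; when there is one band, this is the map itself. Take $\mu$ to be its absolutely continuous invariant measure. Then, for any $s\ge0$, Theorem 1 holds for all eigenfunctions and Theorem 2 holds for the principal ones.*

*Proof.* Almost every such map is finitely renormalizable [17] and Collet–Eckmann [18]. The exponent of its critical value exists and equals the exponent of the invariant density [19, Corollary 1.1]. The return map is topologically exact and has only repelling cycles [20]. This gives (C). The result of [14] quoted above gives (E), (F) and exponential mixing. Hence (S) holds and Lemma 3 applies. ∎

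#### 4. Robustness against noise

Noise enters only through $\sigma$. It changes the constants in Lemma 1, but not the exponential rates, and it makes (S) automatic. Lemmas 1 and 2 in fact hold for coefficients computed from any stationary series satisfying (S), including one generated with dynamical noise. The function (1) must still be evaluated on the noiseless map.

### B. Higher dimensions and the Hénon map

#### 1. Extrema along a curve

Let $T$ act on $\mathbb R^N$. Suppose that $T$ and $g$ are $C^3$, with bounded derivatives, within a fixed distance of the orbit $z_k=T^kz$. Let $X(t)$ be a $C^3$ curve with $X(0)=z$, for instance a filament of the attractor. Put

$$
f=\phi\circ X,\qquad h_k=g\circ T^k\circ X,\qquad v_k=DT^k(z)X'(0).
$$

Two exponents matter. The first, $\chi>0$, bounds the stretching along the orbit:

**(R)** For each $\epsilon>0$ there is $C_\epsilon$ with $\|DT^n(z_k)\|\le C_\epsilon e^{\chi n+\epsilon(n+k)}$ for all $n,k\ge0$.

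The second, $\chi'=\max(0,\limsup k^{-1}\ln|v_k|)$, is the stretching rate of the tangent to the curve.

**Theorem 3.** *Assume (R). Let $\epsilon$ be small and $m$ large.*

*(a) Suppose $\chi'<\chi/2$ and $|f''(0)|\ge e^{(\chi-\epsilon)m}$. Then $f$ has exactly one critical point in $|t|\le e^{-(\chi/2+6\epsilon)m}$. It is a nondegenerate extremum, and*

$$
t_m=-\big(1+O(e^{-\epsilon m})\big)\frac{f'(0)}{f''(0)},\qquad |t_m|\le e^{-(\chi-\chi'-3\epsilon)m},\qquad \Delta(0)\le e^{-(\chi-2\chi'-4\epsilon)m}.
$$

*(b) Suppose $\chi'\ge\chi/2$ and $|f'(0)|\ge e^{(\chi'-\epsilon)m}$. Then $\Delta(0)\ge e^{-7\epsilon m}$.*

*(c) Let $\lambda_m$ converge. The condition on $f''(0)$ holds for infinitely many $m$ if $\limsup k^{-1}\ln|h_k''(0)|=\chi$. The condition on $f'(0)$ does so if $\limsup k^{-1}\ln|h_k'(0)|=\chi'>0$.*

*Proof.* Put $\omega=\max(\chi',\chi/2)$, $\rho=e^{-(\omega+\epsilon)m}$ and $Y_k(\tau)=T^kX(\rho\tau)-z_k$. Let $\|\cdot\|$ be the $C^3$ norm on $[-1,1]$.

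We have $Y_0=\rho\tau v_0+R_{-1}$ with $\|R_{-1}\|\le C\rho^2$. As long as $\|Y_k\|$ is small, the chain rule gives $Y_{k+1}=DT(z_k)Y_k+R_k$ with $\|R_k\|\le C\|Y_k\|^2$. Thus

$$
Y_k=\rho\tau v_k+\sum_{i=-1}^{k-1}DT^{k-1-i}(z_{i+1})R_i .
$$

We claim that $\|Y_k\|\le\rho e^{\omega k+\epsilon m/2}$ for $k<m$. This bound is at most $e^{-\epsilon m/2}$.

By (R), the matrices in the sum have norm at most $Ce^{2\omega(k-i)+\epsilon m/4}$. Also $|v_k|\le Ce^{\omega k+\epsilon m/4}$. If the claim holds below $k$, then

$$
\|Y_k\|\le C\rho e^{\omega k+\epsilon m/4}+Cm\rho^2e^{2\omega k+5\epsilon m/4}\le Cm\,\rho e^{\omega k+\epsilon m/4},
$$

which proves the claim for large $m$. By Lemma 1,

$$
|f^{(i)}(t)|\le e^{\epsilon m}\rho^{-i}\qquad(|t|\le\rho,\ \ i=1,2,3). \tag{6}
$$

In case (a), (6) gives $|f'''|\le e^{(3\chi/2+4\epsilon)m}$. On the stated interval, $f''$ therefore differs from $f''(0)$ by at most $e^{-\epsilon m}|f''(0)|$. Lemma 1 gives $|f'(0)|\le e^{(\chi'+\epsilon)m}$. If $9\epsilon<\chi/2-\chi'$, the monotone function $f'$ has its zero $t_m$ inside the interval, at the stated position. Moreover, $\Delta(0)\le|f'(0)|\,|t_m|$.

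In case (b), (6) gives $|f''|\le e^{(2\chi'+3\epsilon)m}$. So $f'$ keeps its sign and at least half its size on $|t|\le e^{-(\chi'+5\epsilon)m}$, and $\Delta(0)\ge\frac12e^{-6\epsilon m}$.

Part (c) is Lemma 2. ∎

This also sharpens the rate in one dimension. Under (C), let $z$ be a boundary point of level $l$ with $T^lz=c$. Then (R) holds with $\chi=\chi_c$, and $\chi'=0$. For $k>l$, $h_k''(0)$ is a fixed nonzero multiple of $(T^{k-l-1})'(Tc)$. Hence, if $\lambda_m$ converges, $d_m(z)$ and $\Delta_m(z)$ are at most $e^{-\chi_cm+o(m)}$ along a subsequence. In Corollary 2, $\chi_c$ is the Lyapunov exponent of $T$.

#### 2. Homoclinic tangencies

Let $T$ be a $C^3$ diffeomorphism with a saddle fixed point $p$. Suppose that $p$ has one simple multiplier $\Lambda$ outside the unit circle, with eigenvector $e^u$, and that its other multipliers lie inside. Assume $Dg(p)e^u\ne0$.

**Theorem 4.** *Let $X(0)$ lie on the stable manifold $W^s(p)$. The following hold uniformly over all eigenfunctions as $m\to\infty$.*

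*(a) If $X$ is quadratically tangent to $W^s(p)$, there is a constant $\kappa\ne0$ such that $f$ has an extremum at*

$$
t_m=-(1+o(1))\,\frac{f'(0)}{\kappa\,\Lambda^{m-1}B(1/\Lambda)} .
$$

*Both $|t_m|$ and $\Delta(0)$ are $O(|\Lambda|^{-m})$.*

*(b) If $X$ is transversal to $W^s(p)$, then $\Delta(0)\ge e^{-o(m)}$.*

*Proof.* The orbit $z_k$ converges exponentially to $p$, so (R) holds with $\chi=\ln|\Lambda|$.

In case (a), $v_k$ is tangent to $W^s(p)$ and decays exponentially. Hence $\chi'=0$, and the bound on $a_k$ in Lemma 1 gives $f'(0)=O(1)$. The vectors $w_k=(T^k\circ X)''(0)$ satisfy

$$
w_{k+1}=DT(z_k)w_k+D^2T(z_k)(v_k,v_k).
$$

Thus $\Lambda^{-k}w_k$ obeys a summable perturbation of the recursion with matrix $\Lambda^{-1}DT(p)$. The powers of this matrix converge to a projection onto $e^u$. By Gronwall's inequality and variation of constants, $\Lambda^{-k}w_k$ converges to a multiple of $e^u$.

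To see that this multiple is nonzero, let $H$ be a $C^3$ function with $DH(p)\ne0$ whose zero set is the local stable manifold. Then $H\circ T=\ell H$, where $\ell$ is $C^2$ and $\ell(p)=\Lambda$. For large $k$, the function $H(T^kX(t))$ has a zero of order exactly two at $t=0$. Its second derivative there is multiplied by $\ell(z_k)$ at each step, so it is asymptotic to a nonzero multiple of $\Lambda^k$. This derivative equals $DH(z_k)w_k+o(1)$, which proves the assertion.

Consequently $h_k''(0)\sim\kappa\Lambda^k$ with $\kappa\ne0$. Dominated convergence and Lemma 1 give

$$
f''(0)=\sum_jb_j\,h''_{m-1-j}(0)=\kappa\Lambda^{m-1}\big(B(1/\Lambda)+o(1)\big), \tag{7}
$$

with $|B(1/\Lambda)|$ bounded below. Theorem 3(a) now applies for all large $m$, and $\Delta(0)\le|f'(0)|\,|t_m|$.

In case (b), the same argument with first derivatives shows that $\chi'=\chi$ and $|f'(0)|\ge C^{-1}|\Lambda|^m$. Theorem 3(b) applies. ∎

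For the Hénon map $(x,y)\mapsto(y+1-ax^2,bx)$ with $g=x$, we have $e^u=(\Lambda,b)$, so the condition on $g$ holds. Taking $X$ along the unstable manifold, we find that the extrema converge to every quadratic homoclinic tangency of the saddle. Such tangencies have been proved to occur for $b=0.3$ and a value of $a$ near $1.4$ [21]. Images and preimages of a tangency are again tangencies, which accounts for the additional extrema noted in [11].

#### 3. Several unstable directions

With a second unstable direction, $\chi'$ can lie strictly between $0$ and $\chi/2$. The method can then fail in both ways. Let $F(x)=4x(1-x)$, and take

$$
T(x,y)=(F^3x,\,Fy),\qquad g=x+y,
$$

with the product invariant density. Condition (S) holds because $g$ is not a function of $T(x,y)$. At both points below, (R) holds with $\chi=\ln8$. The argument for (7) shows that Theorem 3 applies to all eigenfunctions of large order.

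*A false boundary.* Let $X(t)=(\frac34+t^2,\frac34+t)$. Then $\chi'=\ln2<\chi/2$ and $h_k''(0)=2(-8)^k+O(4^k)$. By Theorem 3(a), extrema converge to $(\frac34,\frac34)$, with $\Delta\le2^{-m+o(m)}$. Yet this is a fixed point at which $T$ is a local diffeomorphism, so there is no fold on its orbit.

*A missed boundary.* The line $X(t)=(\frac34+t,\frac12+t)$ crosses the fold $y=\frac12$. Here $h_k'(0)=(-8)^k$ for $k\ge1$. By Theorem 3(b), $\Delta\ge e^{-o(m)}$, as at an ordinary point.

Slopes still identify the folds. Let $\lambda_m$ converge. Suppose that the map expands all surviving directions at $z$, in the sense that each vector $v$ either is annihilated by some $DT^k(z)$ or satisfies $\limsup k^{-1}\ln|D(g\circ T^k)(z)v|>0$. Then

$$
\det DT(T^lz)=0\ \text{ for some }l
\iff
\sup_m|D\phi_m(z)v|<\infty\ \text{ for some }v\ne0 .
$$

Indeed, if $DT^{l+1}(z)v=0$, only the terms $k\le l$ of (1) contribute, and Lemma 1 bounds them. For any other $v$, Lemma 2 gives exponential growth along a subsequence.

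## IV. CONCLUSION

In the delay basis, every eigenfunction of the truncated Koopman operator is an invertible filter applied to the orbit. It inherits the stretching of the map wherever there is stretching, and is forced to turn where folding removes it. This proves the observation of Zhang and Lan for a broad class of interval maps and for homoclinic tangencies, with explicit rates. For almost every chaotic logistic map it characterizes the boundary points exactly. It also shows that the expected extension to high dimensions fails for extrema along general curves, where slopes should be used instead.

Several questions remain open. The data length is sent to infinity at each order, and no sample size bound is given. Outside Proposition 1 and Theorem 4, the rate given by the Lyapunov exponent is obtained only along a subsequence of orders. The Gaussian basis of [10] is not covered. No analogue can hold for arbitrary bases, since any basis spanning the constants has a constant eigenfunction with eigenvalue 1. Finally, for the Hénon map we locate tangencies, but we do not decide which are primary or whether they define a generating partition.
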